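\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dBL}{d_{\BL^{\kappa}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\DeclareMathOperator{\diam}{diam}

\title{Linear convergence rates for semigroups and heat kernels\\ on resistance metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
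\maketitle

\begin{abstract}
We give a short proof of Oishi's convergence rate estimates for semigroups and heat kernels associated with resistance forms, in both the compact and the non-compact case. The proof also strengthens them. For compact spaces, the error is linear in the bounded Lipschitz distance between the measures, uniformly over times bounded away from zero, and the constant depends only on diameters and total masses. No volume regularity, lower resistance estimate or locality is needed, and the linear rate is optimal. The argument consists of an exact identity between the potential densities of two spaces, followed by a contour integral. As an example, we obtain the rate $(3/5)^n$ for the level $n$ random walk on the Sierpinski gasket.
\end{abstract}

\tableofcontents

\section{Introduction}

An invariance principle says that a random walk is close to a limiting process, and it is natural to ask how close. On trees and low-dimensional fractals, a convenient setting for this question is Kigami's theory of resistance forms \cite{Kig01,Kig03,Kig12}, in which a process is specified by a resistance metric and a measure. The following is known about the dependence of the process on these data.
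\begin{itemize}
\item Croydon, Hambly and Kumagai \cite{CHK17} deduced convergence of the processes from Gromov--Hausdorff-vague convergence of the spaces, assuming uniform volume doubling. Croydon \cite{Cr18} replaced doubling by a non-explosion condition. Convergence of heat kernels is treated by Noda \cite[Section 8.4]{Noda}. These results give no rates.
\item For graph approximations of a class of self-similar fractals, Post and Simmer \cite{PS18} compared resolvents and heat operators quantitatively in $L^2$ operator norm.
\item Oishi \cite{Oi26} obtained pointwise rates for semigroups and heat kernels of general resistance spaces whose limit satisfies regularity assumptions. His heat kernel estimate has since been applied to spin systems on the Sierpinski gasket \cite{CY26}.
\end{itemize}
The proof in \cite{Oi26}, which is the only one we know, combines Neumann series for killed resolvents, an excursion decomposition, convergence of hitting times, exit time and heat kernel bounds, and an optimization over several smoothing parameters. Our purpose is to prove the main results of that paper without these steps.

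We work inside a metric space $(M,d)$. For $\kappa\in(0,1]$, a function $f$ on $M$, and finite Borel measures $\mu,\mu'$ on $M$, put, as in \cite{Oi26},
\[
\|f\|_{\BL^{\kappa}}:=\sup_{z}|f(z)|+\sup_{z\ne w}\frac{|f(z)-f(w)|}{d(z,w)^{\kappa}},
\qquad
\dBL(\mu,\mu'):=\sup_{\|f\|_{\BL^{\kappa}}\le1}\left|\int f\,d(\mu-\mu')\right|.
\]
The last supremum is over real functions, and $\BL^{\kappa}$ denotes the space of real functions of finite norm. For $\Lambda\ge1$, let $\bbF_c(\Lambda)$ be the set of pairs $(F,\mu)$ such that $F\subseteq M$ is compact, $R:=d|_{F\times F}$ is a resistance metric, $\mu$ is a Borel measure with support $F$, and
\[
\diam F\le\Lambda,\qquad \Lambda^{-1}\le\mu(F)\le\Lambda .
\]
Such a pair has a Hunt process $X$, a semigroup $P_tf(x)=\bbE_x[f(X_t)]$ and a heat kernel $p(t,x,y)$. Objects belonging to $(F',\mu')$ carry a prime, and those belonging to $(F_n,\mu_n)$ carry the index $n$.

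In the compact case, the estimates of \cite{Oi26} require one of the following conditions on the limit space. Here $B(x,r)$ is the open ball in $F$, and $R(x,A)$ is the effective resistance from $x$ to $A$. We recall the conditions only in order to compare results.

\begin{assume}\label{as}
The space $F$ has at least two points, and the constants below are positive.
\begin{itemize}
\item[(A1)] $c_lr^{s_0}\le\mu(B(x,r))\le c_ur^{s_1}$ whenever $x\in F$ and $0<r<\diam F$.
\item[(A2)] In addition to (A1), $R(x,B(x,r)^c)\ge c_{\mathrm{LR}}r^{\theta}$ whenever $B(x,r)\neq F$, where $(1+s_0)\theta>1\vee s_1$.
\item[(A3)] In addition to (A1), $(s_0-s_1)(2+s_0)<1$, $F$ is uniformly perfect, and the Dirichlet form is local.
\end{itemize}
\end{assume}

Our results for compact spaces use none of these conditions. Throughout, $C$ is a universal constant.

\begin{thm}\label{mainsg}
Let $(F,\mu),(F',\mu')\in\bbF_c(\Lambda)$ and $\kappa\in(0,1]$. For all $t>0$, $x\in F$, $x'\in F'$ and $f\in\BL^{\kappa}$,
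\[
|P_tf(x)-P'_tf(x')|\le \frac{C\Lambda^5}{(1\wedge t)^{3}}\,\|f\|_{\BL^{\kappa}}\bigl(\dBL(\mu,\mu')+d(x,x')\bigr).
\]
\end{thm}

\begin{thm}\label{mainhk}
Let $(F,\mu),(F',\mu')\in\bbF_c(\Lambda)$ and $\kappa\in(0,1]$. For all $t>0$, $x,y\in F$ and $x',y'\in F'$,
\[
|p(t,x,y)-p'(t,x',y')|\le \frac{C\Lambda^4}{(1\wedge t)^{3}}\bigl(\dBL(\mu,\mu')+d(x,x')+d(y,y')\bigr).
\]
\end{thm}

We turn to non-compact spaces. Let $\bbF_r$ be the set of triples $(F,\mu,\rho)$ such that $F\subseteq M$ is boundedly compact, $R=d|_{F\times F}$ is the metric of a regular resistance form, $\mu$ is a Radon measure with support $F$, $\rho\in F$, and the recurrence condition $\lim_{r\to\infty}R(\rho,B(\rho,r)^c)=\infty$ holds. Write $F^{(r)}$ for the closure of $B(\rho,r)$, $\mu^{(r)}$ for the restriction of $\mu$ to $F^{(r)}$, and $\sigma_r:=\inf\{s>0:X_s\notin B(\rho,r)\}$.

\begin{thm}\label{mainnc}
Let $(F,\mu,\rho),(F',\mu',\rho')\in\bbF_r$, $\kappa\in(0,1]$ and $r>0$. Let $\Lambda_r$ be the least $\Lambda\ge1$ for which $(F^{(r)},\mu^{(r)})$ and $(F'^{(r)},\mu'^{(r)})$ lie in $\bbF_c(\Lambda)$. For all $t>0$, $x\in B(\rho,r)$, $x'\in B'(\rho',r)$ and $f\in\BL^{\kappa}$,
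\[
|P_tf(x)-P'_tf(x')|\le\|f\|_{\BL^{\kappa}}\left\{4\Psi_1+\frac{C\Lambda_r^5}{(1\wedge t)^3}\bigl(\dBL(\mu^{(r)},\mu'^{(r)})+d(x,x')\bigr)\right\},
\]
where $\Psi_1:=\bbP_x(\sigma_r\le t)\vee\bbP'_{x'}(\sigma'_r\le t)$.
\end{thm}

\begin{rmk}
The main results of \cite{Oi26} are its Theorems 1.2, 1.3 and 1.9. They involve the distances above, with a Hausdorff distance added, raised to a power $E\le1/3$. Corollaries \ref{corsg}, \ref{corhk} and \ref{cornc} recover all three theorems, with the exponents, the time-dependence and the factor $C_n(r)$ given there. The power $E=1$ obtained here is the best possible; see Section \ref{sec:sharp}.
\end{rmk}

The idea of the proof is as follows. If a function on $F$ has a measure $\nu$ as its Laplacian, then up to a constant it equals $\frac12\int d(\cdot,w)\,\nu(dw)$. This expression defines a bounded Lipschitz function on all of $M$. If $u$ arises in this way from $\nu$ on $F$, and $u'$ from $\nu'$ on $F'$, then the symmetry of $d$ gives $\int u\,d\nu'=\int u'\,d\nu$. For the $\alpha$-potential densities with poles $x\in F$ and $y'\in F'$, this reads
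\[
u(y')-u'(x)=\alpha\int uu'\,d(\mu'-\mu),
\]
and the right-hand side is at most a multiple of $\dBL(\mu,\mu')$. Since $\alpha$ may be complex, a contour integral transfers the bound to semigroups and heat kernels without loss in the exponent.

Several ingredients come from earlier work. The representation through the resistance metric, and the resulting Lipschitz continuity, belong to Kigami's theory of Green functions \cite{Kig03,Kig12}. Croydon \cite{Cr18} used the formula for the Green function killed at a point to compare resolvents of different spaces. Oishi \cite[Section 4]{Oi26} combined its extension to $M$ with the metric $\dBL$, and we also follow his reduction of the non-compact case to the compact one. Passing from resolvent errors to semigroup errors by a contour integral is classical in finite element analysis \cite{FM76,Th06}. What we add is the displayed identity across two spaces, which for $F=F'$ is a form of the second resolvent identity, and its use for complex $\alpha$. No result of \cite{Oi26} is used in the proofs.

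Section \ref{sec:pre} collects background. Section \ref{sec:cont} extends the potential densities to $M$, and Section \ref{sec:res} compares them. Theorems \ref{mainsg}, \ref{mainhk} and \ref{mainnc} are proved in Sections \ref{sec:sg}, \ref{sec:hk} and \ref{sec:nc}, and Section \ref{sec:ex} contains examples.

We use the following conventions.
\begin{itemize}
\item The symbols $\wedge$ and $\vee$ denote minimum and maximum, $\dH$ is the Hausdorff distance in $M$, and $\|\nu\|$ is the total variation of a complex measure.
\item The value of $C$ may change between formulae. In statements about a sequence of spaces, the constant in $\lesssim$ may depend on the sequence and on the fixed parameters, but not on $n$, $r$, $t$, $f$ or the points.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Bounded Lipschitz metric}

For complex functions $u,v$ on $M$ of finite norm, we have $\|uv\|_{\BL^{\kappa}}\le\|u\|_{\BL^{\kappa}}\|v\|_{\BL^{\kappa}}$. Multiplying by a number of modulus one and taking the real part does not increase the norm. Hence
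\begin{equation}\label{eq:bl}
\left|\int uv\,d(\mu-\mu')\right|\le\|u\|_{\BL^{\kappa}}\|v\|_{\BL^{\kappa}}\,\dBL(\mu,\mu').
\end{equation}

\subsection{Resistance forms and eigenfunction expansions}

Let $(F,\mu)\in\bbF_c(\Lambda)$, with resistance form $(\calE,\calF)$. By definition \cite[Definition 3.1]{Kig12}, $\calF$ is a linear space of real functions on $F$ containing the constants, $\calE(v,v)=0$ exactly when $v$ is constant, $\calF$ modulo constants is a Hilbert space under $\calE$, and
\begin{equation}\label{eq:R}
d(z,w)=\sup\bigl\{|v(z)-v(w)|^2:v\in\calF,\ \calE(v,v)\le1\bigr\},\qquad z,w\in F.
\end{equation}
By \cite[Theorems 9.4 and 10.4]{Kig12}, $(\calE,\calF)$ is a regular Dirichlet form on $L^2(\mu)$, and its Hunt process has a jointly continuous transition density $p$. Thus $P_tf(x)=\int p(t,x,y)f(y)\,\mu(dy)$ for every $x\in F$. These facts, which define the objects in our theorems, are all that we quote about compact resistance spaces.

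Let $\calF_0:=\{v\in\calF:\int v\,d\mu=0\}$, a Hilbert space under $\calE$. The next lemma is standard.

\begin{lem}\label{spec}
There are a finite or countable orthonormal basis $(\varphi_j)_{j\ge0}\subseteq\calF$ of $L^2(\mu)$, with $\varphi_0=\mu(F)^{-1/2}$, and numbers $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ such that $\calE(\varphi_j,v)=\lambda_j\int\varphi_jv\,d\mu$ for $v\in\calF$. The expansion of each $v\in\calF$ in this basis converges pointwise. Moreover, for $x,y\in F$ and $t>0$,
\begin{gather}
\sum_{j\ge1}\frac{\varphi_j(x)^2}{\lambda_j}\le\Lambda,\label{eq:bessel}\\
p(t,x,y)=\sum_{j\ge0}e^{-\lambda_jt}\varphi_j(x)\varphi_j(y)\le\Lambda(1+t^{-1}).\label{eq:hk}
\end{gather}
\end{lem}

\begin{proof}
Averaging $v(x)-v(w)$ over $w$ and using \eqref{eq:R} gives
\begin{equation}\label{eq:sup}
v(x)^2\le\Lambda\,\calE(v,v),\qquad v\in\calF_0,\ x\in F.
\end{equation}
The unit ball of $\calF_0$ is therefore uniformly bounded, and it is equicontinuous by \eqref{eq:R}. By the Arzel\`a--Ascoli theorem, the form domain embeds compactly in $L^2(\mu)$. This gives a basis of eigenfunctions, with $\lambda_j\to\infty$ if the basis is infinite. The functions $\lambda_j^{-1/2}\varphi_j$, $j\ge1$, form an orthonormal basis of $\calF_0$. So \eqref{eq:sup} gives the pointwise convergence of expansions, and Bessel's inequality for the functional $v\mapsto v(x)$ gives \eqref{eq:bessel}.

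By \eqref{eq:bessel} and the Cauchy--Schwarz inequality, the terms of \eqref{eq:hk} with $j\ge N\ge1$ have absolute sum at most $\Lambda\sup_{j\ge N}\lambda_je^{-\lambda_jt}$. Hence the series converges uniformly to a continuous kernel of $P_t$. As $\mu$ has full support, this kernel equals $p$ everywhere. Taking $N=1$ gives the upper bound.
\end{proof}

\section{Continuity of $\alpha$-potential densities}\label{sec:cont}

Fix $(F,\mu)\in\bbF_c(\Lambda)$, and let $\Sigma:=\{\alpha\in\C\setminus\{0\}:|\arg\alpha|\le2\pi/3\}$. For $\alpha\in\Sigma$ and $\lambda\ge0$,
\begin{equation}\label{eq:sector}
|\alpha+\lambda|^2\ge|\alpha|^2-|\alpha|\lambda+\lambda^2\ge(|\alpha|\lambda)\vee(\lambda^2/4).
\end{equation}
Define the $\alpha$-potential density and the resolvent by
\[
g^{\alpha}(x,y):=\sum_{j\ge0}\frac{\varphi_j(x)\varphi_j(y)}{\alpha+\lambda_j},
\qquad
G^{\alpha}f(x):=\int g^{\alpha}(x,y)f(y)\,\mu(dy).
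\]
The series is symmetric in $x,y\in F$, and by \eqref{eq:bessel} and \eqref{eq:sector},
\begin{equation}\label{eq:abs}
\sum_{j\ge0}\frac{|\varphi_j(x)\varphi_j(y)|}{|\alpha+\lambda_j|}\le\Lambda(|\alpha|^{-1}+2).
\end{equation}
This section establishes the following extension of $g^{\alpha}(x,\cdot)$ to $M$.

\begin{thm}\label{ext}
Let $\alpha\in\Sigma$ and $x\in F$. The measure $\nu:=\alpha g^{\alpha}(x,\cdot)\mu-\delta_x$ has total mass zero, and there is $c\in\C$ such that
\begin{equation}\label{eq:ext}
u(z):=c+\frac12\int d(z,w)\,\nu(dw),\qquad z\in M,
\end{equation}
agrees with $g^{\alpha}(x,\cdot)$ on $F$. For every $\kappa\in(0,1]$,
\[
\|u\|_{\BL^{\kappa}}\le L(\alpha):=6\Lambda^2\bigl(|\alpha|^{-1}+|\alpha|^{1/2}\bigr).
\]
\end{thm}

We first recall how a function is recovered from its Laplacian. Extend $\calE$ bilinearly to $\calF+i\calF$. The kernel $k_z(w)$ in the proof below is the Green function killed at a point; compare \cite[Chapter 4]{Kig12} and \cite[Lemma 3.1]{Cr18}.

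\begin{lem}\label{green}
Let $g\in\calF+i\calF$, and let $\nu$ be a complex measure on $F$ with $\calE(g,v)=-\int v\,d\nu$ for all $v\in\calF$. Then $\nu(F)=0$, and $g-\frac12\int d(\cdot,w)\,\nu(dw)$ is constant on $F$.
\end{lem}

\begin{proof}
Taking $v=1$ gives $\nu(F)=0$. Fix $o\in F$. By \eqref{eq:R} and the Riesz representation theorem, each $z\in F$ has a function $k_z\in\calF$ with $k_z(o)=0$ and $\calE(k_z,v)=v(z)-v(o)$ for all $v\in\calF$. Then $k_o=0$, and \eqref{eq:R} says that $\calE(k_z-k_w,k_z-k_w)=d(z,w)$. By polarization,
\[
k_z(w)=\calE(k_z,k_w)=\tfrac12\bigl(d(z,o)+d(w,o)-d(z,w)\bigr).
\]
Since $\nu(F)=0$, it follows that
\[
g(z)-g(o)=\calE(g,k_z)=-\int k_z\,d\nu=\frac12\int\bigl(d(z,w)-d(o,w)\bigr)\,\nu(dw).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Write $g:=g^{\alpha}(x,\cdot)=(\alpha\mu(F))^{-1}+g_0$, where $g_0$ is the sum over $j\ge1$. By \eqref{eq:bessel} and \eqref{eq:sector},
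\[
\sum_{j\ge1}\frac{\lambda_j\varphi_j(x)^2}{|\alpha+\lambda_j|^2}\le4\Lambda,
\qquad
\|g_0\|_{L^2(\mu)}^2=\sum_{j\ge1}\frac{\varphi_j(x)^2}{|\alpha+\lambda_j|^2}\le\frac{\Lambda}{|\alpha|}.
\]
The first bound shows that the series for $g_0$ converges in $\calF_0+i\calF_0$. Thus, for $v\in\calF$,
\[
\calE(g,v)+\alpha\int gv\,d\mu=\sum_{j\ge0}\varphi_j(x)\int\varphi_jv\,d\mu=v(x).
\]
This is the hypothesis of Lemma \ref{green}, which gives $\nu(F)=0$ and the constant $c$. The second bound and the Cauchy--Schwarz inequality give
\[
\|\nu\|\le2+|\alpha|\,\|g_0\|_{L^1(\mu)}\le2+\Lambda|\alpha|^{1/2}.
\]

Because $\nu(F)=0$, we may replace $d(z,w)$ by $d(z,w)-d(z,x)$ in \eqref{eq:ext}. Hence $|u-c|\le\frac12\Lambda\|\nu\|$ on $M$. Together with the triangle inequality, this yields
\[
|u(z)-u(z')|\le\|\nu\|\bigl(d(z,z')\wedge\Lambda\bigr)\le\Lambda\|\nu\|\bigl(d(z,z')^{\kappa}\wedge1\bigr),\qquad z,z'\in M.
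\]
The $\mu$-average of $u$ is $(\alpha\mu(F))^{-1}$. Therefore
\[
\|u\|_{\BL^{\kappa}}\le\Lambda|\alpha|^{-1}+2\Lambda\|\nu\|\le\Lambda|\alpha|^{-1}+4\Lambda+2\Lambda^2|\alpha|^{1/2}\le L(\alpha),
\]
where the last step uses $\Lambda\ge1$ and $|\alpha|^{-1}+|\alpha|^{1/2}\ge1$.
\end{proof}

\section{Estimates for resolvents}\label{sec:res}

We now compare two spaces. Put
\begin{equation}\label{eq:K}
K(\alpha):=|\alpha|L(\alpha)^2\le72\Lambda^4\bigl(|\alpha|^{-1}+|\alpha|^2\bigr).
\end{equation}
Since $|\alpha|L(\alpha)\ge1$, we have $L(\alpha)\le K(\alpha)$.

\begin{thm}\label{res}
Let $(F,\mu),(F',\mu')\in\bbF_c(\Lambda)$, $\kappa\in(0,1]$ and $\alpha\in\Sigma$. For $x,y\in F$, $x',y'\in F'$ and $f\in\BL^{\kappa}$,
\begin{align}
|g^{\alpha}(x,y)-g'^{\alpha}(x',y')|&\le K(\alpha)\bigl(\dBL(\mu,\mu')+d(x,x')+d(y,y')\bigr),\label{eq:resg}\\
|G^{\alpha}f(x)-G'^{\alpha}f(x')|&\le2\Lambda K(\alpha)\|f\|_{\BL^{\kappa}}\bigl(\dBL(\mu,\mu')+d(x,x')\bigr).\label{eq:resG}
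\end{align}
\end{thm}

Both bounds come from the identity announced in the introduction.

\begin{lem}\label{recip}
Let $u$ and $u'$ be the extensions of $g^{\alpha}(x,\cdot)$ and $g'^{\alpha}(y',\cdot)$ given by Theorem \ref{ext}. Then
\[
u(y')-u'(x)=\alpha\int uu'\,d(\mu'-\mu).
\]
\end{lem}

\begin{proof}
The corresponding measures are $\nu=\alpha u\mu-\delta_x$ and $\nu'=\alpha u'\mu'-\delta_{y'}$. They have compact support and total mass zero. By \eqref{eq:ext} and Fubini's theorem,
\[
\int u\,d\nu'=\frac12\iint d(z,w)\,\nu(dw)\,\nu'(dz)=\int u'\,d\nu.
\]
The left-hand side is $\alpha\int uu'\,d\mu'-u(y')$, and the right-hand side is $\alpha\int uu'\,d\mu-u'(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
Take $u,u'$ as in Lemma \ref{recip}. That lemma, \eqref{eq:bl} and Theorem \ref{ext} give $|u(y')-u'(x)|\le K(\alpha)\dBL(\mu,\mu')$. Theorem \ref{ext} with exponent $1$ shows that $u$ and $u'$ are $K(\alpha)$-Lipschitz. Since $u'(x')=g'^{\alpha}(x',y')$, we obtain
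\begin{equation}\label{eq:mid}
|u(y')-g'^{\alpha}(x',y')|\le K(\alpha)\bigl(\dBL(\mu,\mu')+d(x,x')\bigr).
\end{equation}
Adding $|g^{\alpha}(x,y)-u(y')|=|u(y)-u(y')|\le K(\alpha)d(y,y')$ proves \eqref{eq:resg}.

The function $u$ does not depend on $y'$, and
\[
G^{\alpha}f(x)-G'^{\alpha}f(x')=\int uf\,d(\mu-\mu')+\int\bigl(u(y')-g'^{\alpha}(x',y')\bigr)f(y')\,\mu'(dy').
\]
We bound the first term by \eqref{eq:bl}, and the second by \eqref{eq:mid} and $\mu'(F')\le\Lambda$. This proves \eqref{eq:resG}.
\end{proof}

\section{Estimates for semigroups}\label{sec:sg}

Here we prove Theorem \ref{mainsg} and deduce the semigroup estimate of \cite{Oi26}. In the corollaries of this section and the next, $M$ is compact, and $(F_n,\mu_n)$, $(F,\mu)$ are compact measured resistance spaces in $M$ with $\dH(F,F_n)\to0$ and $\mu_n\to\mu$ weakly. Since $\mu_n(F_n)\to\mu(F)>0$, a single class $\bbF_c(\Lambda)$ contains all these spaces.

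Letting $r\downarrow0$ in (A1) shows that $s_0\ge s_1$. Hence the numbers
\[
\delta:=1+s_1-s_0,\qquad\Theta:=\frac{1+s_0-s_1}{1-(s_0-s_1)(2+s_0)}
\]
satisfy $\delta\in(0,1]$ when $s_0-s_1<1$, and $\Theta\ge1$ under (A3).

\begin{cor}[{\cite[Theorem 1.2]{Oi26}}]\label{corsg}
Let $\kappa\in[1/2,1]$, $x\in F$, $x_n\in F_n$, $f\in\BL^{\kappa}$ and $t>0$, and put $h:=d(x,x_n)+\dH(F,F_n)^{\kappa}+\dBL(\mu,\mu_n)$. Then
\[
|P_tf(x)-P^n_tf(x_n)|\lesssim T(t)\,\|f\|_{\BL^{\kappa}}\,h^E
\]
in each of the following cases.
\begin{itemize}
\item[\textup{(i)}] \textup{(A1)} holds with $s_0-s_1<1$, $T(t)=t^{-2}+t$, and
\begin{equation}\label{eq:E1}
E=\frac{2\delta}{\{(2\kappa+5)s_0+2\kappa+4\}(s_1+2)+2\delta}.
\end{equation}
\item[\textup{(ii)}] \textup{(A2)} holds, $T(t)=(1\wedge t)^{-\gamma}$, and
\begin{equation}\label{eq:E2}
E=\frac{\kappa}{\kappa+(1+s_0)(2+\kappa)(\kappa+\theta)},\qquad\gamma=\kappa-\frac{s_1(2\kappa-1)}{2(1+s_0)\theta}.
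\end{equation}
\item[\textup{(iii)}] \textup{(A3)} holds, $T(t)=(1\wedge t)^{-\gamma}$, and
\[
E=\frac{\kappa}{\kappa+(1+s_0)(2+\kappa)\Theta},\qquad\gamma=\kappa-\frac{s_1(2\kappa-1)}{2(1+s_0)\Theta}.
\]
\end{itemize}
\end{cor}

\begin{rmk}\label{log}
The exponents are those of \cite[Theorem 5.1 and Corollary 6.3]{Oi26}. There $h$ is assumed small, and the bound in (iii) contains a further positive power of $\log(1/h)$. This factor is bounded below for $0<h\le1/2$, so omitting it gives a stronger statement.
\end{rmk}

Let $\Gamma\subseteq\Sigma$ be the contour that comes from infinity along $\arg\zeta=-2\pi/3$, follows the unit circle counterclockwise, and returns to infinity along $\arg\zeta=2\pi/3$. On its rays, $|e^{\zeta}|=e^{-|\zeta|/2}$.

\begin{lem}\label{contour}
For $(F,\mu)\in\bbF_c(\Lambda)$, $x,y\in F$, $f\in\BL^{\kappa}$ and $t>0$,
\begin{equation}\label{eq:inv}
p(t,x,y)=\frac1{2\pi it}\int_{\Gamma}e^{\zeta}g^{\zeta/t}(x,y)\,d\zeta,
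\qquad
P_tf(x)=\frac1{2\pi it}\int_{\Gamma}e^{\zeta}G^{\zeta/t}f(x)\,d\zeta.
\end{equation}
Moreover,
\begin{equation}\label{eq:intK}
\frac1{2\pi t}\int_{\Gamma}|e^{\zeta}|K(\zeta/t)\,|d\zeta|\le\frac{C\Lambda^4}{(1\wedge t)^3}.
\end{equation}
\end{lem}

\begin{proof}
The residue theorem gives
\[
e^{-\lambda_jt}=\frac1{2\pi it}\int_{\Gamma}\frac{e^{\zeta}}{\zeta/t+\lambda_j}\,d\zeta.
\]
Inserting this in \eqref{eq:hk} gives the first formula, and integrating against $f\mu$ gives the second. Both interchanges are justified by \eqref{eq:abs}, since $|\zeta|\ge1$ on $\Gamma$. Finally, \eqref{eq:K} yields $t^{-1}K(\zeta/t)\le72\Lambda^4(1+t^{-3}|\zeta|^2)$ on $\Gamma$, which implies \eqref{eq:intK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsg}]
Write the second formula of \eqref{eq:inv} for both spaces and subtract. Then apply \eqref{eq:resG} with $\alpha=\zeta/t$, followed by \eqref{eq:intK}.
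\end{proof}

\begin{proof}[Proof of Corollary \ref{corsg}]
The difference is at most $2\|f\|_{\BL^{\kappa}}$, and $1\wedge a\le a^E$ for $a\ge0$ and $E\in(0,1]$. So Theorem \ref{mainsg} gives
\[
|P_tf(x)-P^n_tf(x_n)|\le C\Lambda^{5E}(1\wedge t)^{-3E}\|f\|_{\BL^{\kappa}}h^E,\qquad E\in(0,1].
\]
It remains to check that $(1\wedge t)^{-3E}\le T(t)$. In (i), this holds because $E\le1/5$.

In (ii), the condition $(1+s_0)\theta>1\vee s_1$ gives $\gamma\ge1/2$ and
\[
(1+s_0)(2+\kappa)(\kappa+\theta)\ge(2+\kappa)(1+\kappa)\ge6\kappa.
\]
Consequently,
\begin{equation}\label{eq:small}
E\le1/7\qquad\text{and}\qquad3E\le\gamma.
\end{equation}

In (iii), write $(1+s_0)\Theta=1+b$, so that $b\ge s_0\ge s_1$. Using $\kappa\ge1/2$, we find
\[
3E\le\frac{3\kappa}{3+2b}\le\frac{2\kappa+b}{2(1+b)}=\kappa-\frac{b(2\kappa-1)}{2(1+b)}\le\gamma.
\]
The second inequality holds because $(2\kappa+b)(3+2b)-6\kappa(1+b)=(3-2\kappa)b+2b^2\ge0$.
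\end{proof}

\section{Estimates for heat kernels}\label{sec:hk}

The same argument proves Theorem \ref{mainhk} and the following consequence. The exponents are those of \cite[Theorem 6.1]{Oi26}. As in Remark \ref{log}, the logarithmic factor in (iii) is not needed.

\begin{cor}[{\cite[Theorem 1.3]{Oi26}}]\label{corhk}
Let $\kappa\in[1/2,1]$, $x,y\in F$, $x_n,y_n\in F_n$ and $t>0$, and put
\[
h:=\dH(F,F_n)^{\kappa}+\dBL(\mu,\mu_n)+d(x,x_n)+d(y,y_n).
\]
For every $E\in(0,1/2]$,
\[
|p(t,x,y)-p_n(t,x_n,y_n)|\lesssim(1\wedge t)^{-2}h^E.
\]
In particular, one may take
\begin{itemize}
\item[\textup{(i)}] $E$ as in \eqref{eq:E1}, under \textup{(A1)} with $s_0-s_1<1$;
\item[\textup{(ii)}] $E=\delta/\{(\kappa+2)(1+s_0)(s_1+2)+s_0/2+\delta\}$, under \textup{(A2)} with $s_0-s_1<1$;
\item[\textup{(iii)}] $E=\delta/\{(\kappa+2)(1+s_0)\Theta+s_0/2+\delta\}$, under \textup{(A3)}.
\end{itemize}
\end{cor}

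\begin{proof}[Proof of Theorem \ref{mainhk}]
Write the first formula of \eqref{eq:inv} for both spaces and subtract. Then apply \eqref{eq:resg} and \eqref{eq:intK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corhk}]
The difference is at most $2\Lambda(1\wedge t)^{-1}$ by \eqref{eq:hk}, and at most $C\Lambda^4(1\wedge t)^{-3}h$ by Theorem \ref{mainhk}. The geometric mean of these bounds with weights $1-E$ and $E$ is at most $C\Lambda^4(1\wedge t)^{-1-2E}h^E$, and $1+2E\le2$. Each listed exponent has the form $\delta/(b+\delta)$ with $b\ge2$ and $\delta\in(0,1]$, so it lies in $(0,1/3]$.
\end{proof}

\section{Non-compact case}\label{sec:nc}

We first state the non-compact estimate of \cite{Oi26}. Let $M$ be boundedly compact, and let $(F_n,\mu_n,\rho_n)$ and $(F,\mu,\rho)$ belong to $\bbF_r$. Suppose that $r_0,s,\theta>0$ and
\begin{equation}\label{eq:hyp}
\rho_n\to\rho,\qquad\mu_n\to\mu\ \text{vaguely},\qquad\diam F^{(r_0)}>0,\qquad(1+s)\theta>1\vee s.
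\end{equation}
These conditions follow from \cite[Assumption 1.8]{Oi26}. All but the third are part of that assumption. For the third, spaces in \cite{Oi26} have at least two points, so the Ahlfors regularity assumed there forces $\mu(\{\rho\})=0$, whereas $\mu(F^{(r_0)})>0$.

For $r\ge r_0$, abbreviate
\begin{gather*}
m=\mu(F^{(r)}),\qquad m_n=\mu_n(F_n^{(r)}),\\
\ell=\diam F^{(r)},\qquad\ell_n=\diam F_n^{(r)},\qquad k=\diam(F^{(r)}\cup F_n^{(r)}).
\end{gather*}
The quantities in \cite[Theorem 7.1]{Oi26} are
\begin{align*}
\Psi_1(n,r)&=\bbP_x(\sigma_r\le t)\vee\bbP^n_{x_n}(\sigma^n_r\le t),\\
\Psi_2(n,r)&=\dH(F^{(r)},F_n^{(r)})^{\kappa}+\dBL(\mu^{(r)},\mu_n^{(r)})+d(x,x_n),\\
C_n(r)&=(m\ell\vee m_n\ell_n)^{4+2\left(1+\frac{s}{2(1+s)\theta}\right)(2\kappa-1)}\,(k+m_n)\,k\,m_n\,m^{3/2}\,\ell\,(m^{1/2}+m_n).
\end{align*}

\begin{cor}[{\cite[Theorem 1.9]{Oi26}}]\label{cornc}
Assume \eqref{eq:hyp}, let $\kappa\in[1/2,1]$, and define $E,\gamma$ by \eqref{eq:E2} with $s_0=s_1=s$. If $r_{\infty}\ge r_0$, $x\in B(\rho,r_{\infty})$ and $x_n\in B_n(\rho_n,r_{\infty})$, then for $f\in\BL^{\kappa}$ and $t>0$,
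\[
|P_tf(x)-P^n_tf(x_n)|\lesssim(1\wedge t)^{-\gamma}\|f\|_{\BL^{\kappa}}\inf_{r\ge r_{\infty}}\bigl\{\Psi_1(n,r)+C_n(r)\Psi_2(n,r)^E\bigr\}.
\]
\end{cor}

In \cite{Oi26} the infimum is further restricted to $\Psi_2(n,r)\le1/2$, which can only increase it.

We need the standard description of traces. For $(F,\mu,\rho)\in\bbF_r$, the Dirichlet form is recurrent \cite[Lemma 2.3]{Cr18}. The support of $\mu^{(r)}$ is the compact set $F^{(r)}$, because this set is the closure of an open ball. In this situation, \cite[Theorem 6.2.1]{FOT} and \cite[Lemma 2.6]{CHK17} state that $d$ restricts to a resistance metric on $F^{(r)}$, and that the process associated with $(F^{(r)},\mu^{(r)})$ is
\begin{equation}\label{eq:trace}
X^{(r)}_t=X_{\tau(t)},\qquad\tau(t):=\inf\Bigl\{a>0:\int_0^a1_{F^{(r)}}(X_b)\,db>t\Bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainnc}]
On the event $\{\sigma_r>t\}$ we have $\tau(t)=t$ in \eqref{eq:trace}. Hence
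\[
\bigl|\bbE_x[f(X_t)]-\bbE_x[f(X^{(r)}_t)]\bigr|\le2\|f\|_{\BL^{\kappa}}\,\bbP_x(\sigma_r\le t),
\]
and the same holds for $X'$. Theorem \ref{mainsg} bounds the remaining difference, between $X^{(r)}$ and $X'^{(r)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cornc}]
Fix $r\ge r_{\infty}$, and apply Theorem \ref{mainnc} to $F$ and $F_n$. Combining it with the trivial bound $2\|f\|_{\BL^{\kappa}}$ and $1\wedge a\le a^E$ gives
\[
|P_tf(x)-P^n_tf(x_n)|\le C\|f\|_{\BL^{\kappa}}\bigl\{\Psi_1(n,r)+\Lambda_r^{5E}(1\wedge t)^{-3E}\Psi_2(n,r)^E\bigr\}.
\]
The proof of \eqref{eq:small} used only $\kappa\in[1/2,1]$ and the inequality on $\theta$, so $3E\le\gamma$ and $5E\le1$. It therefore suffices to show that $\Lambda_r\lesssim C_n(r)$.

For large $n$, the ball $B_n(\rho_n,r_0)$ contains all points of $F_n$ within distance $r_0/2$ of $\rho$. By vague convergence,
\[
\liminf_{n\to\infty}\mu_n(F_n^{(r_0)})\ge\mu(B(\rho,r_0/2))>0,
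\]
and each term is positive by full support. So there is $c\in(0,1]$ with $m,m_n,\ell,k\ge c$ for all $n$ and $r\ge r_0$. Every factor of $C_n(r)$ is then bounded below, and
\[
\Lambda_r\le\max\{k,m,m_n,c^{-1}\}\le c^{-4}k\,m\,m_n\lesssim C_n(r).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Constant time changes}\label{sec:sharp}

The power of $\dBL$ in Theorems \ref{mainsg} and \ref{mainhk} cannot be increased. Let $M=F=F'$ be any compact resistance space with at least two points, and let $\mu'=(1+\varepsilon)\mu$ with $0<\varepsilon\le1$. Then $\dBL(\mu,\mu')=\varepsilon\mu(F)$, while
\[
\int\bigl(p(t,x,y)-p'(t,x,y)\bigr)\,\mu(dy)=\frac{\varepsilon}{1+\varepsilon},
\qquad
P'_t\varphi_1-P_t\varphi_1=\bigl(e^{-\lambda_1t/(1+\varepsilon)}-e^{-\lambda_1t}\bigr)\varphi_1.
\]
Lemma \ref{green} with $\nu=-\lambda_1\varphi_1\mu$ shows that $\varphi_1$ is Lipschitz, so it is an admissible test function. For fixed $t$, both errors are therefore at least of order $\varepsilon$ in supremum norm.

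\subsection{Sierpinski gasket}

Let $M=F$ be the Sierpinski gasket with its standard resistance metric and its self-similar probability measure $\mu$. We recall two facts from \cite[Chapter 3]{Kig01}. On the level $n$ vertex set $V_n$, the metric is the effective resistance of the level $n$ graph with conductances $(5/3)^n$. Each of the $3^n$ cells of level $n$ has diameter at most $(3/5)^n\diam F$.

Let $\mu_n$ be obtained by moving the mass $3^{-n}$ of each cell to its three corners in equal parts. The process of $(V_n,\mu_n)$ is the rescaled continuous-time simple random walk. Since mass moves only within cells, $d_{\BL^1}(\mu,\mu_n)\le(3/5)^n\diam F$. Theorems \ref{mainsg} and \ref{mainhk} with $\kappa=1$ give the following.

\begin{cor}
For $x,y\in V_n$, $f\in\BL^1$ and $t>0$,
\[
|P_tf(x)-P^n_tf(x)|\lesssim\frac{\|f\|_{\BL^1}}{(1\wedge t)^3}\left(\frac35\right)^n,
\qquad
|p(t,x,y)-p_n(t,x,y)|\lesssim\frac1{(1\wedge t)^3}\left(\frac35\right)^n.
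\]
\end{cor}

Up to powers of $n$, the rates in \cite[Section 8.2]{Oi26} are $(3/5)^{En}$, with $E=0.095\ldots$ for the semigroup and $E=0.086\ldots$ for the heat kernel. We do not claim that $(3/5)^n$ is optimal in this example.

\end{document}
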